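\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}

\theoremstyle{definition}
\newtheorem{prob}[prop]{Problem}
\newtheorem{rema}[prop]{Remark}
\newtheorem{exam}[prop]{Example}

\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\SH}{\mathrm{SH}}
\newcommand{\td}{\mathrm{td}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\ra}{\rightarrow}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cV}{{\mathcal V}}
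\newcommand{\fg}{{\mathfrak g}}
\newcommand{\so}{{\mathfrak{so}}}

\title[Canonical Hodge classes and Lagrangians]{Canonical Hodge classes and
Lagrangian submanifolds of holomorphic symplectic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction} \label{sect:intro}

Let $X$ be an irreducible holomorphic symplectic manifold of dimension
$2n\ge 4$, not necessarily projective. We write $\left(,\right)$ for the
primitive integral Beauville-Bogomolov form and use it to identify
$\rH_2(X,\bQ)$ with $\rH^2(X,\bQ)$. The dual form defines a class
$q^{\vee}\in \rH^4(X,\bQ)$. We say that $X$ is of {\em Kummer type} if it is a
deformation of the generalized Kummer variety $K_n(A)$ of an abelian surface.

A {\em Lagrangian plane} is a submanifold $P\simeq\bP^n$ of $X$. Let $\ell$ be
the class of a line in $P$. Hassett and Tschinkel \cite{HT09} proposed that
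$\left(\ell,\ell\right)$ depends only on the deformation type of $X$. The
following cases are known:
\begin{enumerate}
\item For fourfolds of Kummer type, $\left(\ell,\ell\right)=-3/2$ \cite{HT}.
\item For deformations of Hilbert schemes of K3 surfaces,
$\left(\ell,\ell\right)=-(n+3)/2$ \cite{Bak}; the cases $n\le 4$ are in
\cite{HT08,HHT,BJ}.
\item For Kummer type in any dimension, $\left(\ell,\ell\right)=-(n+1)/2$
\cite{Nan}.
\end{enumerate}
In arbitrary dimension the proofs use wall-crossing. We show that these values
come from a relation in the cohomology ring, which applies to other Lagrangians
and does not require knowing the deformation type.

Submanifolds are assumed compact and connected. If $Z\subset X$ has
$b_2(Z)=1$, let $h$ be the ample generator of $\rH^2(Z,\bZ)$ modulo torsion,
and let $\ell\in\rH_2(X,\bQ)$ be the image of the dual generator.

\begin{theo} \label{theo:main}
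Let $X$ be of Kummer type and $Z\subset X$ a Lagrangian submanifold.
\begin{enumerate}
\item If $b_2(Z)=1$ then
$$\left(\ell,\ell\right)\le -\frac{\ch_2(Z)\cdot h^{n-2}}{h^n},$$
with equality if and only if $\rH^3(X,\bQ)\ra\rH^3(Z,\bQ)$ is zero.
\item The form $\left(,\right)$ is negative definite on the image of
$\rH_2(Z,\bQ)$ if and only if $Z\simeq\bP^n$.
\end{enumerate}
\end{theo}

For $Z=\bP^n$ the first part gives the values found in \cite{HT,Nan}. The second
part is a converse, and puts no restriction on $b_2(Z)$. Thus planes are the
only Lagrangian submanifolds with $b_2=1$ and $\ch_2\cdot h^{n-2}>0$, and the
only ones that a birational morphism of projective varieties can contract to a
point. The inequality can be strict (Example~\ref{exam:quadrics}).

Now let $X$ be arbitrary, and factor its Riemann-Roch polynomial:
$$\int_X e^{\alpha}\,\td_X=d_X\prod_{i=1}^n
\left(\tfrac12\left(\alpha,\alpha\right)+\rho_i\right),\qquad
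\bar\rho=\frac1n\sum_{i=1}^n\rho_i.$$
Song \cite[Conj.~2.2.12]{Song} conjectured that
$\left(\ell,\ell\right)=-\bar\rho$ for every Lagrangian plane. As in \cite{HT},
a Hodge class is {\em canonical} if it remains Hodge on all deformations.

\begin{theo} \label{theo:general}
Assume one of the following:
\begin{enumerate}
\item[(a)] $c_2(X)$ is a multiple of $q^{\vee}$;
\item[(b)] $c_2(X)$ and $q^{\vee}$ span the monodromy-invariant canonical
classes in $\rH^4(X,\bQ)$, and for some $p<n$ the space $\rH^{p,1}(X)$ is not
contained in the subring generated by $\rH^2(X,\bC)$.
\end{enumerate}
Then a line in any Lagrangian plane in $X$ satisfies
$$\left(\ell,\ell\right)=-\bar\rho\cdot
\frac{n^3-n}{12\sum_i(\rho_i-\bar\rho)^2}.$$
\end{theo}

The fraction equals one when the $\rho_i$ are consecutive integers, which gives
Song's value. Every known deformation type satisfies (a) or (b). We have not
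been able to remove this hypothesis, so the conjectures of Hassett-Tschinkel
and Song are not proved here in full. For orbifolds they are false
(Example~\ref{exam:orbifold}).

Let $L\in\rH^2(X,\bQ)$ be the class identified with $\ell$, and write
$[\ ]_k$ for the component in $\rH^{2k}$. The action of $G=A[n+1]$ on $K_n(A)$
extends to all deformations \cite[Prop.~3.1]{HT}.

\begin{theo} \label{theo:class}
If $X$ is of Kummer type and $P\subset X$ is a Lagrangian plane, then
$$\frac1{|G|}\sum_{g\in G}[gP]=\frac1{n+1}\left[e^{L}\sqrt{\td_X}\right]_n.$$
\end{theo}

The set of planes with line class $\ell$ is $G$-stable, so the average of their
classes is given by the same formula. This answers a question of Oberdieck
\cite[\S 4.2]{Obe} for Kummer type. The formula was known after projection to
the subring generated by $\rH^2$ \cite[Thm.~2.2.4]{Song}, and for $n=2$
\cite{HT}.

The main construction multiplies classes of type $(p,1)$ to obtain a canonical
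class $z\in\rH^4(X)$ that vanishes on every Lagrangian plane
(Proposition~\ref{prop:z}). We identify $z$ by means of the Duflo isomorphism.
For Kummer type, $z$ is a positive multiple of $c_2(X)-2q^{\vee}$ when $n\ge3$,
and its degree on $Z$ is a Hodge norm of the restriction of $\rH^3(X)$.
(O'Grady \cite{OG} studied the cup product on $\rH^3(X)$ for a different
purpose.) Stability conditions enter only in Section~\ref{sect:negative}, where
we prove the second part of Theorem~\ref{theo:main}.

\section{Cohomology of holomorphic symplectic manifolds}

Cohomology has complex coefficients unless we indicate otherwise. Put
$H=\rH^2(X)$ and let $\SH$ be the subring it generates. Let
$\tilde H=\bC e_-\oplus H\oplus\bC e_+$, where $e_{\pm}$ are isotropic and
orthogonal to $H$, and $\left(e_-,e_+\right)=-1$. We use the following results
\cite{LL,Ver,GKLR}:
\begin{itemize}
\item The Lefschetz triples of the nonisotropic classes $\alpha\in H$ generate
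an action of $\fg=\so(\tilde H)\simeq\bigwedge^2\tilde H$ on $\rH^*(X)$. Cup
product with $\alpha$ corresponds to the map $e_-\mapsto\alpha$,
$\beta\mapsto\left(\alpha,\beta\right)e_+$, $e_+\mapsto0$.
\item The Poincar\'e pairing is $\fg$-invariant, after inserting signs that
depend only on the degree.
\item The group $\Spin(H)$ acts by graded ring automorphisms that preserve
$\int_X$ and the Chern classes. The operator acting by $(p-q)/2$ on
$\rH^{p,q}(X)$ lies in $\so(H)$, and the canonical classes span the
$\so(H)$-invariants.
\item Let $V_k\subset\Sym^k\tilde H$ be the irreducible representation of
harmonic tensors. Then $\SH\simeq V_n$ and $\rH^*(X)=\SH\oplus\SH^{\perp}$.
\end{itemize}
Let $I\subset\rH^4(X)$ be the space of $\so(H)$-invariants. Let
$\cS\subset\rH^*(X)$ be the sum of all submodules isomorphic to some $V_k$. It
is orthogonal to the other isotypic components, and we write $\pi$ for the
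projection onto it.

The first lemma is a form of an observation from the theory of atomic
Lagrangians \cite{Bec2,Mar}.

\begin{lemm} \label{lemm:spherical}
Let $0\neq L\in H$. If $\xi\in\rH^{2n}(X)$ satisfies $\alpha\xi=0$ for all
$\alpha\in L^{\perp}\subset H$, then $\xi\in\cS$.
\end{lemm}
\begin{proof}
For nonisotropic $\alpha\in L^{\perp}$, the class $\xi$ is a highest weight
vector of weight zero for the Lefschetz triple of $\alpha$, so the whole triple
kills it. These triples generate
$\bigwedge^2(\bC e_-\oplus L^{\perp}\oplus\bC e_+)$, the Lie algebra of the
connected stabilizer of $L$ in $\Spin(\tilde H)$. An irreducible representation
with a nonzero vector fixed by this stabilizer embeds in the regular functions
on the orbit of $L$. The orbit is an affine quadric, with the vertex removed if
$L$ is isotropic. In both cases its ring of functions is $\bigoplus_kV_k$.
\end{proof}

A {\em hyperbolic pair} consists of isotropic classes $\gamma,\gamma'\in H$
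with $\left(\gamma,\gamma'\right)=1$. The group $\Spin(H)$ permutes these pairs
transitively. We scale the symplectic form $\sigma$ so that
$\sigma,\bar\sigma$ is one of them.

Given a pair, {\em weights} are the eigenvalues of the element of $\so(H)$ that
acts by $1$ on $\gamma$, by $-1$ on $\gamma'$, and by zero on their orthogonal
complement. For $\sigma,\bar\sigma$ the weight of $\rH^{p,q}$ is $(p-q)/2$. Call
a class {\em highest} if the weight-one part of $\so(H)$ kills it. Weights add
under cup product, and products of highest classes are highest.

\begin{lemm} \label{lemm:weight}
Let $y\in\rH^{2n}(X)$ be a highest class. If $y$ has weight $n-1$ then
$\pi(y)=0$. If $y$ has weight $n-2$ then $\pi(y)=z\gamma^{n-2}$ for a unique
$z\in I$.
\end{lemm}
\begin{proof}
A copy of $V_k$ begins in degree $2n-2k$ with an $\so(H)$-invariant class
$y_0$. It meets $\rH^{2n}(X)$ in $y_0\Sym^kH\simeq\Sym^kH$, where the highest
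classes are spanned by the elements $y_0(q^{\vee})^i\gamma^{k-2i}$. Since
$\rH^0$ and $\rH^2$ lie in $\SH$, no summand other than $\SH$ has $k\ge n-1$.
Hence weight $n-1$ does not occur. For the same reason an invariant class in
$\rH^4\cap\SH^{\perp}$ is killed by the degree-lowering operators, so it
generates a copy of $V_{n-2}$. Thus multiplication by $\gamma^{n-2}$ maps $I$
isomorphically onto the highest classes of weight $n-2$ in $\cS\cap\rH^{2n}$.
\end{proof}

\section{A canonical class in degree four}

Suppose that $\rH^{p,1}(X)\not\subset\SH$ for some $p<n$; then $p\ge2$. Fix a
hyperbolic pair. As $\rH^{p+1,0}\subset\SH$, the largest weight in
$\rH^{p+1}(X)\cap\SH^{\perp}$ is $(p-1)/2$. The corresponding weight space
$T_{\gamma}$ is nonzero and consists of highest classes. The pairing
$$B(\eta,\eta')=\int_X\eta\,\eta'\,\gamma^{n-p}\,\gamma'^{\,n-1}$$
is nondegenerate on $T_{\gamma}$. Indeed, it suffices to treat the pair
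$\sigma,\bar\sigma$. Multiplication by $\sigma^{n-p}\bar\sigma^{n-1}$ is an
isomorphism $\rH^{p,1}\ra\rH^{2n-p,2n-1}$ that respects
$\SH\oplus\SH^{\perp}$, so the claim follows from Poincar\'e duality.

Choose bases of $T_{\gamma}$ with $B(\eta_i,\eta^j)=\delta_{ij}$ and put
$$\Theta_{\gamma}=\sum_i\eta_i\,\eta^i\in\rH^{2p+2}(X).$$
The class $\Theta_{\gamma}\gamma^{n-p-1}$ is highest of weight $n-2$. By
Lemma~\ref{lemm:weight}, there is a unique $z\in I$ such that
\begin{equation} \label{eqn:z}
\int_Xz\,\gamma^{n-2}\,\xi=\int_X\Theta_{\gamma}\,\gamma^{n-p-1}\,\xi
\quad\text{for all }\xi\in\cS\cap\rH^{2n}(X).
\end{equation}

\begin{prop} \label{prop:z}
The class $z$ has the following properties:
\begin{enumerate}
\item it is independent of the hyperbolic pair and monodromy invariant;
\item $\int_Xz(\sigma\bar\sigma)^{n-1}>0$;
\item $\phi(z)=0$ for every graded ring homomorphism
$$\phi:\rH^*(X)\ra\bC[h]/(h^{n+1}),\quad\deg h=2,$$
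that is nonzero on $H$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $g$ be an element of $\Spin(H)$ or a monodromy operator. It preserves the
cup product and $\int_X$, and it normalizes $\fg$, acting through an isometry
of $\tilde H$. So it preserves $\cS$, and the class attached to the pair
$g\gamma,g\gamma'$ is $gz$. Since $\Spin(H)$ fixes $I$ pointwise and is
transitive on pairs, we obtain (1). For (2), take
$\xi=\gamma\gamma'^{\,n-1}$ in (\ref{eqn:z}). The right side is then
$\dim T_{\gamma}$.

For (3), write $\phi(\alpha)=\left(L,\alpha\right)h$ for $\alpha\in H$. Define
$\xi\in\rH^{2n}(X)$ by $\phi(y)=(\int_Xy\xi)h^n$ for $y\in\rH^{2n}(X)$. By
Poincar\'e duality $L^{\perp}$ annihilates $\xi$, so $\xi\in\cS$. Choose the
pair so that $\phi(\gamma)\neq0$.

We claim that $\phi(\eta)=0$ for $\eta\in T_{\gamma}$. This is clear if $p+1$
is odd. Otherwise $\eta\gamma^{n-(p+1)/2}$ is highest of weight $n-1$, hence
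orthogonal to $\xi$ by Lemma~\ref{lemm:weight}, which proves the claim. Thus
$\phi(\Theta_{\gamma})=0$, and (\ref{eqn:z}) gives
$\phi(z)\phi(\gamma)^{n-2}=0$.
\end{proof}

\section{Computing $\left(\ell,\ell\right)$} \label{sect:computing}

A homomorphism as in Proposition~\ref{prop:z} exists whether or not $X$
contains a plane. We use it to locate $z$.

\begin{prop} \label{prop:duflo}
There is a graded ring homomorphism $\phi_0:\rH^*(X)\ra\bC[h]/(h^{n+1})$ with
$\phi_0(q^{\vee})\neq0$ and
$$\phi_0(c_2(X)-\kappa q^{\vee})=0,\qquad
\kappa=\frac{12\sum_i(\rho_i-\bar\rho)^2}{n(n-1)\bar\rho}.$$
\end{prop}
\begin{proof}
The assertion is invariant under deformation, so we may take $X$ projective.
The form $\sigma$ identifies the graded ring $\rH^*(X)$ with
$\bigoplus\rH^q(\bigwedge^pT_X)$. Contraction with $\sqrt{\td_X}$, followed by
the Hochschild-Kostant-Rosenberg map, is a ring isomorphism from the latter to
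the Hochschild cohomology of $X$. This is Kontsevich's form of the Duflo
theorem, proved in \cite{CV}. Evaluating Hochschild classes on $\cO_X$ gives a
ring homomorphism
$$\phi_0:\rH^*(X)\ra\rH^*(\cO_X)=\bC[\bar\sigma]/(\bar\sigma^{n+1}).$$
On $\rH^q(\bigwedge^pT_X)$ it is contraction with $[\sqrt{\td_X}]_p$.

Let $\left<,\right>$ be the symmetric pairing on $\Omega^2_X$ induced by
$\sigma$, scaled so that $\left<\sigma,\sigma\right>=n$. Define $u,w\in\bC$ by
$$\left<c_2,\sigma\right>=u\bar\sigma,\qquad
\left<c_2,c_2\right>=w\bar\sigma^2.$$
Since $\sqrt{\td_X}=1+c_2/24+\cdots$, there is a constant $\epsilon\neq0$ with
$$\phi_0(\bar\sigma)=\bar\sigma,\quad\phi_0(\rH^{1,1})=0,\quad
\phi_0(\sigma)=\epsilon u\bar\sigma,\quad\phi_0(c_2)=\epsilon w\bar\sigma^2.$$
As $q^{\vee}-2\sigma\bar\sigma\in\Sym^2\rH^{1,1}$, we get
$\phi_0(q^{\vee})=2\epsilon u\bar\sigma^2$. It remains to show that $u\neq0$
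and $w/2u=\kappa$.

In a symplectic basis one checks, for two-forms $a$ and $b$, that
$$a\sigma^{n-1}=\frac{\left<a,\sigma\right>}{n}\sigma^n,\qquad
ab\,\sigma^{n-2}=\frac{\left<a,\sigma\right>\left<b,\sigma\right>
-\left<a,b\right>}{n(n-1)}\sigma^n.$$
Take $\alpha=x\sigma+\bar\sigma$, so that $\left(\alpha,\alpha\right)=2x$ and
$\int_Xe^{\alpha}=d_Xx^n$ with $d_X>0$. The identities above give
\begin{equation} \label{eqn:fujiki}
\begin{aligned}
\int_Xc_2\,e^{\alpha}&=d_X\,nu\,x^{n-1},\\
\int_Xc_2^2\,e^{\alpha}&=d_X\,n(n-1)(u^2-w)\,x^{n-2}.
\end{aligned}
\end{equation}
Here $u>0$, because $\int_Xc_2\,\omega^{2n-2}>0$ for a K\"ahler class $\omega$.

By \cite{NW} we have $\int_X\sqrt{\td_X}\,e^{\alpha}=d_X(x+r)^n$ for a constant
$r$, and (\ref{eqn:fujiki}) shows that $r=u/24$. Since
$[\td_X]_4=2[\sqrt{\td_X}]_4+c_2^2/576$, we obtain
$$\prod_i(x+\rho_i)=x^n+2nr\,x^{n-1}
+n(n-1)\left(2r^2-\frac{w}{576}\right)x^{n-2}+\cdots.$$
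Therefore $\bar\rho=2r=u/12$ and $\sum_i(\rho_i-\bar\rho)^2=n(n-1)w/288$, so
$w/2u=\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:general}]
In case (a), Proposition~\ref{prop:duflo} gives $c_2-\kappa q^{\vee}=0$. In
case (b), the class $z$ is a nonzero combination of $c_2$ and $q^{\vee}$ killed
by $\phi_0$, so it is a multiple of $c_2-\kappa q^{\vee}$. Applying
Proposition~\ref{prop:z} to the restriction map, we see that in both cases
$c_2-\kappa q^{\vee}$ vanishes on a Lagrangian plane $P$. The normal bundle of
$P$ is $\Omega^1_P$, so $c_2(X)|_P=-(n+1)h^2$. On the other hand,
$q^{\vee}|_P=\left(\ell,\ell\right)h^2$. Hence
$\kappa\left(\ell,\ell\right)=-(n+1)$.
\end{proof}

\begin{rema}
Condition (a) holds for O'Grady's two examples and for Hilbert schemes of at
most three points on a K3 surface; see \cite{BS}, where the leading
Riemann-Roch coefficients are also related to $c_2$ and $c_2^2$. For Hilbert
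schemes of $n\ge4$ points, $\rH^4\cap\SH^{\perp}$ has dimension $24$ and
contains a nonzero class of type $(3,1)$. It is a nontrivial representation of
$\so(23)$, so $\dim I\le2$ and the theorem applies with $p=3$. Kummer type is
treated next.
\end{rema}

\section{Application to generalized Kummer varieties}

In this section and the next two, $X$ is of Kummer type and $N=n+1$.

The $G$-covering $A\times K_n(A)\ra A^{[N]}$ shows that $\rH^*(K_n(A))^G$ is the
quotient of $\rH^*(A^{[N]})$ by the ideal generated by $\rH^1$. For a partition
$\lambda=(\lambda_1,\ldots,\lambda_s)$ of $N$, let $U_{\lambda}$ be the vector
space with generators $\epsilon_1,\ldots,\epsilon_s$ and relation
$\sum\lambda_i\epsilon_i=0$. The decomposition of $\rH^*(A^{[N]})$ by incidence
correspondences \cite{dCM} yields
\begin{equation} \label{eqn:decomp}
\rH^k(K_n(A))^G=\bigoplus_{\lambda}
\left({\textstyle\bigwedge^{k-2(N-s)}}(\rH^1(A)\otimes U_{\lambda})
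\right)^{\mathrm{Aut}(\lambda)}.
\end{equation}
For $\theta\in\rH^*(A)$, let $\theta^{[N]}$ be the pull-back of
$\sum\mathrm{pr}_i^*\theta$ from the symmetric product. By the projection
formula, it acts on the summand $\lambda$ as multiplication by
$\sum\lambda_i\,\mathrm{pr}_i^*\theta$.

\begin{prop} \label{prop:kummer}
If $n=2$ then $c_2(X)=2q^{\vee}$. If $n\ge3$ then condition (b) holds with
$p=2$, and $c_2(X)-2q^{\vee}$ is a positive multiple of the associated class
$z$.
\end{prop}
\begin{proof}
The Riemann-Roch polynomial is $(n+1)\binom{x+n}{n}$ \cite{NW}. Thus
$\rho_i=i$, $\kappa=2$ and $u=6(n+1)$. We have $b_2=7$ and $b_3=8$.

If $n=2$ then (\ref{eqn:decomp}) gives $\dim\rH^4(X)^G=21+6+1=28$. So
$\rH^4(X)^G=\Sym^2H$, condition (a) holds, and $c_2=2q^{\vee}$.

If $n\ge3$, the partitions $(1^N)$, $(2,1^{N-2})$, $(3,1^{N-3})$ and
$(2,2,1^{N-4})$ contribute $22+12+1+1=36$ dimensions to $\rH^4(X)^G$, of which
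$4+2$ have type $(3,1)$. The complement of $\Sym^2H$ therefore has dimension
eight and $h^{3,1}=1$. It is a nontrivial representation of $\so(7)$, so
$\dim I^G\le2$. The classes $z$ and $c_2-2q^{\vee}$ lie in
$I^G\cap\ker\phi_0$, which is at most a line.

Applying the Laplacian in $\alpha$ to $\int_Xe^{\alpha}=d_Xx^n$, where
$x=\left(\alpha,\alpha\right)/2$, gives
$\int_Xq^{\vee}e^{\alpha}=d_X\,n(b_2+2n-2)x^{n-1}$. Together with
(\ref{eqn:fujiki}), this yields
$$\int_X(c_2-2q^{\vee})e^{\alpha}=d_X\,n(2n-4)\,x^{n-1}.$$
By Proposition~\ref{prop:z}(2), $c_2-2q^{\vee}$ is a positive multiple of $z$.
In particular $c_2$ and $q^{\vee}$ span $I^G$. Since $G$ acts by monodromy
operators, condition (b) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}(1)]
A nonzero holomorphic one-form $\theta$ on $Z$ would give a nonzero class
$\theta\wedge\bar\theta\in\rH^2(Z)$ of square zero. Hence $b_1(Z)=0$ and all of
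$\rH^3(Z)$ is primitive. As $Z$ is Lagrangian, $c_2(X)|_Z=-2\ch_2(Z)$, so
\begin{equation} \label{eqn:defect}
\int_Z(c_2(X)-2q^{\vee})h^{n-2}
=-2\,\ch_2(Z)\cdot h^{n-2}-2\left(\ell,\ell\right)h^n.
\end{equation}
For $n=2$ this vanishes and $\rH^3(Z)=0$, so assume $n\ge3$.

Let $\omega$ be a K\"ahler class with $\left(\omega,\omega\right)=2$. The form
on $\rH^{1,1}(X,\bR)$ has signature $(1,4)$, so there is a real $(1,1)$-class
$\nu$ of square $-2$ orthogonal to $\omega$ and $L$. Then
$$\gamma=(\omega+\nu)/2,\qquad\gamma'=(\omega-\nu)/2$$
is a hyperbolic pair, and both classes restrict to the same K\"ahler class on
$Z$. The weight operator is real and commutes with the Weil operator $J$. So
$\rH^3(X)=T_{\gamma}\oplus T_{\gamma'}$ is a decomposition of real Hodge
structures. Comparing weights, we find
$$\int_X\eta\,\eta'\,\omega^{2n-3}=\binom{2n-3}{n-1}B(\eta,\eta'),\qquad
\eta,\eta'\in T_{\gamma}.$$

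Fix the sign of $J$ so that $\int\eta\cdot J\eta\cdot\omega^{\dim-3}$ is
positive on nonzero real primitive classes of degree three, on any compact
K\"ahler manifold. All of $\rH^3(X)$ is primitive, so $T_{\gamma}$ has a real
basis with $B(\eta_i,J\eta_j)=\delta_{ij}$. Lemma~\ref{lemm:spherical} gives
$[Z]\in\cS$, and (\ref{eqn:z}) becomes
$$\int_Zz\,\gamma^{n-2}=\sum_i\int_Z\eta_i\cdot J\eta_i\cdot\gamma^{n-3}.$$
By the Hodge-Riemann relations on $Z$, the right side is nonnegative, and it
vanishes exactly when $T_{\gamma}$ restricts to zero. The same applies to
$T_{\gamma'}$. In both cases the left side is a positive multiple of
(\ref{eqn:defect}), by Proposition~\ref{prop:kummer}.
\end{proof}

\begin{rema}
The equality has a purely topological version. Let $f:Z\ra X$ be a continuous
map from a closed oriented manifold of real dimension $2n$, with $b_2(Z)=1$,
$b_3(Z)=0$ and $\ell\neq0$. Then (\ref{eqn:z}) and
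Proposition~\ref{prop:kummer} give
$f^*c_2(X)\cdot h^{n-2}=2\left(\ell,\ell\right)h^n$. If $f$ is a Lagrangian
immersion for a K\"ahler form, then $f^*c_2(X)=-p_1(Z)$. So
$\left(\ell,\ell\right)=-(n+1)/2$ also for real Lagrangian copies of
$\bC\bP^n$ with $\ell\ne0$.
\end{rema}

\section{The class of a Lagrangian plane}

\begin{lemm} \label{lemm:unique}
Let $L\in H$ be nonisotropic. The classes in $\rH^{2n}(X)^G$ annihilated by
$L^{\perp}$ and by $\rH^3(X)$ form a space of dimension at most one.
\end{lemm}
\begin{proof}
The actions of $\Spin(H)$ and $G$ commute, so we may assume $X=K_n(A)$ and
$L^{\perp}=\rH^2(A)$. The summand $\lambda=(N)$ of (\ref{eqn:decomp}) is a line.
Let $\xi$ be the component of such a class in a summand with $s\ge2$. It lies
in the middle degree of $\bigwedge^*(\rH^1(A)\otimes U_{\lambda})$, and we show
that it vanishes.

Give $U_{\lambda}$ the nondegenerate form
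$$g_{ij}=\left(\epsilon_i,\epsilon_j\right)=\delta_{ij}/\lambda_i-1/N,$$
whose dual is $\sum\lambda_i\epsilon_i\otimes\epsilon_i$. Give
$M=\rH^1(A)\oplus\rH^1(A)^{\vee}$ its split form. The exterior algebra is a
Clifford module for $M\otimes U_{\lambda}$. If $a_i$ denotes the action of
$a\otimes\epsilon_i$, then $a_ib_j+b_ja_i=2\left(a,b\right)g_{ij}$. Let $Q(a,b)$
and $D(a,b,c)$ be the antisymmetrizations of
$$\sum_i\lambda_ia_ib_i\quad\text{and}\quad\sum_i\lambda_ia_ib_ic_i.$$
The operators $Q$ give the action of $\so(M)$, and $D$ is equivariant for it.

When their arguments lie in $\rH^1(A)$, these operators are multiplication by
classes $\theta^{[N]}$ of degrees two and three, so they kill $\xi$. The
Lefschetz triples of the nondegenerate elements of $\bigwedge^2\rH^1(A)$
generate $\so(M)$. As in Lemma~\ref{lemm:spherical}, it follows that $\so(M)$
kills $\xi$. Since $\bigwedge^3M$ is irreducible, every $D(a,b,c)$ kills $\xi$.

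Take $a,b,c$ orthonormal. Write $a_ia_j=g_{ij}+a_{ij}$, with $a_{ij}$
antisymmetric in $i,j$, and define $b_{ij}$ and $c_{ij}$ likewise. Terms
antisymmetric in $i,j$ sum to zero, and $g_{ij}=-1/N$ for $i\neq j$. Thus
\begin{align*}
-Q(a,b)^2&=\sum_{i,j}\lambda_i\lambda_j\left(g_{ij}^2+a_{ij}b_{ij}\right),\\
-D(a,b,c)^2&=\sum_{i,j}\lambda_i\lambda_j\left(g_{ij}^3
-\tfrac1N(a_{ij}b_{ij}+a_{ij}c_{ij}+b_{ij}c_{ij})\right).
\end{align*}
Direct summation gives
$$\sum_{i,j}\lambda_i\lambda_jg_{ij}^2=s-1,\qquad
\sum_{i,j}\lambda_i\lambda_jg_{ij}^3=\sum_i\frac1{\lambda_i}-\frac{3s-2}{N}.$$
So $\sum\lambda_i\lambda_ja_{ij}b_{ij}$ acts on $\xi$ by $1-s$, as do the two
similar sums. We conclude that
$$0=-D(a,b,c)^2\xi=\left(\sum_i\frac1{\lambda_i}-\frac1N\right)\xi.$$
The coefficient is positive for $s\ge2$.
\end{proof}

\begin{lemm} \label{lemm:song}
If $\left(L,L\right)=-N/2$, then $S(L)=[e^L\sqrt{\td_X}]_n$ is annihilated by
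$L^{\perp}$ and $S(L)^2=(-1)^nN$.
\end{lemm}
\begin{proof}
The class $\sqrt{\td_X}$ is annihilated by the stabilizer in $\fg$ of
$e_-+re_+$, where $r=\bar\rho/2=N/4$. This is the statement that $\cO_X$ is
atomic with that extended Mukai vector \cite{Bec1,Bec2,Mar}. So there is a
$\Spin(\tilde H)$-equivariant morphism
$$\Phi:\{v\in\tilde H:\left(v,v\right)=-N/2\}\ra\rH^*(X),\quad
\Phi(e_-+re_+)=\sqrt{\td_X}.$$
Applying $e^L$ gives $\Phi(e_-+L)=e^L\sqrt{\td_X}$. Applying the torus that
defines the grading, we get
$$\Phi(te_-+L)=\sum_kt^{n-k}\left[e^L\sqrt{\td_X}\right]_k.$$
The left side is regular at $t=0$, so $\Phi(L)=S(L)$. Hence the stabilizer of
$L$ kills $S(L)$. Finally, the pairing $\sum_k(-1)^k\int_X[y]_k[y']_{2n-k}$ is
invariant, so $(-1)^nS(L)^2=\int_X\td_X=N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:class}]
We begin with the example of \cite[\S 7]{HT}, in arbitrary dimension. Let
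$A=C_1\times C_2$ be a product of elliptic curves. For $t\in C_2[N]$, the linear
series $|N\cdot0|$ on $C_1\times\{t\}$ is a plane $P_t\subset K_n(A)$. These
$N^2$ planes are disjoint and form one $G$-orbit. They have a common line class
$L_0$, of square $-N/2$. We have $P_t^2=(-1)^nN$. Since
$\sqrt{\td_X}|_{P_t}=e^{-Nh/2}\td_{\bP^n}$ and $L_0|_{P_t}=-Nh/2$, we also have
$$S(L_0)\cdot P_t=\chi(\cO_{\bP^n}(-N))=(-1)^n.$$
Therefore $y=\sum_t[P_t]-NS(L_0)$ has square $(-1)^n(N^3-2N^3+N^3)=0$.

The class $y$ is real, of type $(n,n)$, and annihilated by $L_0^{\perp}$. Some
element of $\Spin(\rH^{1,1}(X,\bR))$ takes a positive class in $L_0^{\perp}$ to
a K\"ahler class, and so takes $y$ to a real primitive $(n,n)$-class. The
Hodge-Riemann relations give $y=0$. This proves the theorem for the $P_t$, and
shows that $\rH^3$ annihilates $S(L_0)$.

Now let $P\subset X$ be arbitrary, and identify $\rH^*(X)$ with $\rH^*(K_n(A))$
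by parallel transport. By Theorem~\ref{theo:main}(1), $L$ lies in the
$\Spin(H)$-orbit of $L_0$. Hence $S(L)/N$ is annihilated by $L^{\perp}$ and
$\rH^3(X)$, and its product with $\alpha^n$ is $\left(L,\alpha\right)^n$ for
all $\alpha\in H$. The $G$-average of $[P]$ has the same properties, so the two
classes agree by Lemma~\ref{lemm:unique}.
\end{proof}

\section{Analysis of negative Lagrangians} \label{sect:negative}

We prove Theorem~\ref{theo:main}(2). One implication follows from the first
part. For the other, let $\Lambda\subset\rH^2(X,\bQ)$ be the image of
$\rH_2(Z,\bQ)$. It is nonzero, and we assume it is negative definite.

By \cite{Voi}, $Z$ deforms along every small deformation of $X$ on which
$\Lambda$ remains of type $(1,1)$. A K\"ahler manifold deformation equivalent
to $\bP^n$ is isomorphic to it, so we are free to pass to such deformations.
As Bakker \cite{Bak} and Nanni \cite{Nan} do for planes, we move to a moduli
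space and study Jordan-H\"older factors. They use the rigidity of curves in
$\bP^n$; we use instead the dimension and the smoothness of $Z$.

\begin{lemm} \label{lemm:deform}
After small deformations, we may assume that $X$ is projective and birational
to some $K_n(A)$, and that $\Lambda^{\perp}$ contains a nef divisor class of
positive square.
\end{lemm}
\begin{proof}
First deform so that $\Lambda$ is the whole rational N\'eron-Severi space.
Choose $\beta\in\Lambda^{\perp}\cap\rH^{1,1}(X,\bR)$ in the positive cone, and
$\nu\in\Lambda\otimes\bR$ with $\beta+\nu$ isotropic.

Let $\cE\subset\rH^2(X,\bZ)$ be the set of parallel transports of the class of
the Hilbert-Chow divisor of $K_n(A)$. It is stable under the monodromy group,
which has finite index in the orthogonal group \cite{Ver2}. The lines spanned
by elements of $\cE$ accumulate at every real isotropic line. Indeed, fix
$e\in\cE$. Lines spanned by integral isotropic $f$ with $\left(f,e\right)\neq0$
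are dense among isotropic lines, and the powers of an Eichler transvection
attached to $f$ and a nonisotropic vector of $f^{\perp}$ move $\bR e$ towards
$\bR f$.

So there are rational multiples $\beta_i+\nu_i$ of elements of $\cE$, with
$\beta_i\in\Lambda^{\perp}$, $\nu_i\in\Lambda$ and $\beta_i\ra\beta$. Choose
periods $\sigma_i\ra\sigma$ orthogonal to $\Lambda$ and $\beta_i$. The
corresponding manifolds $X_i$ carry the positive rational $(1,1)$-class
$\beta_i$, so they are projective. On each $X_i$ an element of $\cE$ has type
$(1,1)$. By the surjectivity of the period map for two-dimensional tori
\cite{Shi} and the global Torelli theorem \cite{Ver2}, $X_i$ is birational to a
generalized Kummer variety.

It remains to see that some $\beta_i$ is nef. The K\"ahler cone is a chamber of
the positive cone, cut out by hyperplanes orthogonal to integral
$(1,1)$-classes whose squares are negative and bounded on the deformation class
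\cite{AV1,AV2}. Take K\"ahler classes $\omega_i$ on $X_i$ converging to a
K\"ahler class on $X$. If no $\beta_i$ is nef, the segment from $\omega_i$ to
$\beta_i$ crosses such a hyperplane $\delta_i^{\perp}$, with
$\left(\delta_i,\beta_i\right)\neq0$. The $\delta_i$ have bounded square and are
orthogonal to positive three-spaces lying in a compact set. Hence they are
constant along a subsequence. The common value has type $(1,1)$ on $X$, so it
lies in $\Lambda$ and is orthogonal to $\beta_i$, a contradiction.
\end{proof}

Let $\beta$ be the nef class of the lemma. By \cite[\S 3, Cor.~3.33]{Yos}, $X$
is an Albanese fiber of the moduli space of $\tau$-stable objects on an abelian
surface, with primitive Mukai vector $v$ of square $2N$. Here $\tau$ lies in a
chamber whose closure contains a stability condition $\tau_0$ with associated
divisor class proportional to $\beta$. We take $\tau$ close to $\tau_0$. Then
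the $\tau$-stability of a $\tau_0$-semistable object of class $v$ is tested on
its subobjects in the finite-length category $\cA$ of $\tau_0$-semistable
objects of the same phase.

General points of a curve of $\beta$-degree zero are S-equivalent for $\tau_0$
\cite[Lemma~3.3]{BM}. So the morphism to the good moduli space of
$\tau_0$-semistable objects \cite{AHLH} contracts every curve in $Z$. Thus all
objects in $Z$ have the same Jordan-H\"older factors in $\cA$. The following
count is modeled on one for quivers \cite[\S 6]{CB}.

\begin{lemm} \label{lemm:factors}
There are nonisomorphic simple objects $E_1,E_2\in\cA$, with isotropic Mukai
vectors $v_1,v_2$, such that a general $F\in Z$ is an extension
\begin{equation} \label{eqn:ext}
0\ra F_1\ra F\ra F_2\ra0
\end{equation}
in which $F_i\neq0$ has all its factors isomorphic to $E_i$.
\end{lemm}
\begin{proof}
By Serre duality, the stack of extensions of a fixed $F''$ by a fixed $F'$ has
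dimension
\begin{align*}
&\dim\Ext^1(F'',F')-\dim\Hom(F'',F')\\
&\qquad=\left(v(F'),v(F'')\right)+\dim\Hom(F',F'').
\end{align*}
For simple $E\in\cA$ write $v(E)^2=2g-2$. Abelian surfaces have no rigid objects
\cite[Lemma~15.1]{Brid}, so $g\ge1$.

Consider first objects $F$ with $l$ factors, all isomorphic to $E$. Suppose the
socle filtration has layers $E^{l_1},E^{l_2},\ldots$. Then
$\dim\Hom(E^{l_1},F/E^{l_1})=l_1l_2$. By induction, such objects form a stack of
dimension at most
\begin{align*}
(2g-2)\sum_{i<j}l_il_j+\sum_il_il_{i+1}-\sum_il_i^2
&\le(g-1)(l^2-1)-1\\
&=\tfrac12v(F)^2-g.
\end{align*}

For arbitrary $F$, choose a simple subobject $E$, and let $F_1\subset F$ be the
largest subobject with all factors isomorphic to $E$. Then
$\Hom(F_1,F/F_1)=0$. Repeat this with $F/F_1$, and let $g_1,\ldots,g_s$ be the
invariants of the simple objects that appear at the successive steps. Objects
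of class $v$ with given factors and a given type of filtration form a stack of
dimension at most $\frac12v^2-\sum g_i$.

The gerbe over $Z$ has dimension $n-1=\frac12v^2-2$, so $\sum g_i\le2$ at its
general point. If $s=1$ then $v=v(E)$ by primitivity, and $v^2\le2$, which is
false. Hence $s=2$ and $g_1=g_2=1$.
\end{proof}

Let $m_i$ be the length of $F_i$ and $k=\left(v_1,v_2\right)$. Then
$N=km_1m_2$ and $\gcd(m_1,m_2)=1$. The moduli space of deformations of $E_i$ is
a surface, and its twisted universal family induces a derived equivalence (see
\cite{Yos,BM}). This identifies the objects $F_i$ with the modules of length
$m_i$ supported at one point. Let $\cN_m$ be the reduced stack of such modules,
the quotient by $\mathrm{GL}_m$ of the variety of commuting pairs of nilpotent
matrices. It is irreducible of dimension $-1$ \cite{Bar}.

There are no nonzero maps between $F_1$ and $F_2$ in either direction. So the
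extensions (\ref{eqn:ext}) form a vector bundle $\cV$ of rank $N$ over
$\cN_{m_1}\times\cN_{m_2}$. Its $\tau$-stable locus is a gerbe over an integral
space $Z'$ of dimension $n$. As $\Hom(F_1,F_2)=0$, the map from $Z'$ to the
moduli space is a monomorphism. Its image contains a dense subset of $Z$, hence
lies in $Z$. By Zariski's main theorem, $Z'$ is open in $Z$ and therefore
smooth. We conclude:
\begin{equation} \label{eqn:smooth}
\text{if (\ref{eqn:ext}) is $\tau$-stable, then $\cN_{m_i}$ is smooth at $F_i$.}
\end{equation}

\begin{lemm} \label{lemm:mult}
We have $m_1=m_2=1$.
\end{lemm}
\begin{proof}
A general object of $Z$ contains $E_1$, so $E_1$ has smaller $\tau$-phase than
$E_2$. A subobject of an extension (\ref{eqn:ext}) determines submodules
$F_i'\subset F_i$, of lengths $l_i$, such that the extension class vanishes in
$\Ext^1(F_2',F_1/F_1')$. This imposes $kl_2(m_1-l_1)$ linear conditions. A
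proper nonzero subobject can violate stability only if $l_2/m_2\ge l_1/m_1$. In
that case $l_2\ge1$ and $j=m_1-l_1\ge1$.

Let $F_1$ be any cyclic module and let $F_2$ be curvilinear. Then $F_2'$ is
determined by $l_2$. The submodule $F_1'$ varies inside the punctual Hilbert
scheme $W_j$, which has dimension $j-1$ \cite{Bri}. Since $kl_2j>j-1$, the
general extension is stable. By (\ref{eqn:smooth}), $\cN_{m_1}$ is smooth at
every cyclic module, so the reduced scheme $W_{m_1}$ is smooth.

But $W_m$ is singular for $m\ge3$. For $m=3$ it is the cone over a twisted
cubic. Suppose it were smooth for some $m\ge4$. It would be Lagrangian in
$K_{m-1}(A)$, with self-intersection equal up to sign to its Euler number, the
number of partitions of $m$. This number exceeds $m$, whereas the
self-intersection is $(-1)^{m-1}m$ by \cite{ES} (compare \cite[\S 4]{HT}). Hence
$m_1\le2$. Taking $F_1$ curvilinear and $F_2$ dual to a cyclic module gives
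$m_2\le2$ in the same way.

It remains to exclude $\{m_1,m_2\}=\{1,2\}$. Here $2k=N\ge3$, so $k\ge2$. Two
independent elements of $\Ext^1(E_2,E_1)$ define a stable extension in which
the module of length two is semisimple. This module is the vertex of the cone
of commuting pairs of nilpotent $2\times2$ matrices. That cone has dimension
three and spans a space of dimension six, which contradicts
(\ref{eqn:smooth}).
\end{proof}

Thus $Z'=\bP\,\Ext^1(E_2,E_1)\simeq\bP^n$. It is open and closed in $Z$, and the
proof of Theorem~\ref{theo:main} is complete.

\section{Examples and a negative result on orbifolds}

\begin{exam} \label{exam:quadrics}
Let $C$ be a very general curve of genus two and $A$ its Jacobian. Stable
bundles on $C$ of rank two, with a fixed determinant of degree three, form a
smooth intersection $Z$ of two quadrics in $\bP^5$ \cite{New}. Push-forward to
$A$ embeds $Z$ as a Lagrangian in the sixfold of Kummer type with Mukai vector
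$(0,2[C],1)$. It lies in a fiber of the support map, so $\ell$ is orthogonal to
a nonzero isotropic divisor class and $\left(\ell,\ell\right)\le0$. By
Theorem~\ref{theo:main}(2), $\left(\ell,\ell\right)=0$. On the other hand,
$\ch_2(Z)=-h^2$. So the inequality in Theorem~\ref{theo:main}(1) can be strict,
and definiteness in the second part cannot be weakened to semidefiniteness.
\end{exam}

\begin{prob}
Let $Z$ be a Lagrangian submanifold of a manifold of Kummer type, with
$b_2(Z)=1$ and $b_3(Z)=0$. Must $Z$ be a plane? By Theorem~\ref{theo:main}, it
is equivalent to ask whether $\ch_2(Z)\cdot h^{n-2}>0$.
\end{prob}

\begin{exam} \label{exam:orbifold}
Let $S$ be the elliptic K3 surface $y^2+axy+by=x^3$, with $a,b$ general binary
forms of degrees two and six. Translation by the section $(0,0)$ is a
symplectic automorphism $g$ of order three. It permutes cyclically the
components of each of the six fibers of type $I_3$. The quotient
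$Y=S^{[n]}/\left<g\right>$ is a symplectic orbifold with $h^{2,0}=1$, singular in
codimension at least four.

Let $C$ be the zero section or a component of an $I_3$ fiber. The scheme
$C\cap gC$ has length at most one, so $C^{[n]}$ is disjoint from its translates.
It therefore maps isomorphically onto a plane in the smooth locus of $Y$. In
$S^{[n]}$ the class of a line is $[C]+\nu$, where $\nu$ is $g$-invariant,
orthogonal to $\rH^2(S)$, and of square $-(n-1)/2$. In
$\rH^2(Y,\bQ)=\rH^2(S^{[n]},\bQ)^g$ the class is $\frac13[C+gC+g^2C]+\nu$. For
the two choices of $C$, its square is
$$-\frac23-\frac{n-1}2\quad\text{and}\quad-\frac{n-1}2.$$
So a single orbifold contains planes with different values of
$\left(\ell,\ell\right)$. Any argument removing the hypothesis of
Theorem~\ref{theo:general} must distinguish $X$ from such finite quotients.
\end{exam}

\end{document}
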